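# A short proof of the Dykema–Noles–Zanin theorem on decomposability and norm convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an element $T$ of a finite von Neumann algebra, Dykema, Noles and Zanin proved a chain of implications linking decomposability, Schur-type triangular forms and norm convergence of $|T^n|^{1/n}$. We give a short proof of the whole chain from fewer prerequisites. The proof also shows that one of the implications is an equivalence, and that another holds for all Hilbert space operators.

## 1. Introduction

Let $\mathcal M\subseteq B(H)$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and fix $T\in\mathcal M$. Write $\nu$ for the Brown measure of $T$ and $P(X)$ for its Haagerup–Schultz projection for a Borel set $X\subseteq\mathbb C$ (see §2).

For an operator $S$ and a projection $e$, put $S_e=eS|_{eH}$. Its spectrum is empty if $e=0$. For Borel sets $X\subseteq Y$, put
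$$T_{Y/X}=T_{P(Y)-P(X)}.$$

An operator $S$ is *decomposable* if, for every open cover $\mathbb C=U_1\cup U_2$, there are closed invariant subspaces $H_1,H_2$ with $H=H_1+H_2$ and $\sigma(S|_{H_i})\subseteq U_i$. It is *strongly decomposable* if, in addition, its restriction to the local spectral subspace $H_S(F)$ is decomposable for every closed $F$.

A *continuous spectral ordering* is a continuous map $\psi:[0,1]\to\mathbb C$ whose image contains $\operatorname{supp}\nu$. It determines the *upper triangular form* $T=N+Q$ of [DSZ]. Here $N$ is the $\tau$-preserving conditional expectation of $T$ onto the abelian von Neumann algebra $\mathcal D$ generated by the projections $P(\psi([0,t]))$.

**Theorem A.** *Consider the following properties.*

- (a) *$T$ is Borel decomposable: for all Borel sets $X\subseteq Y$ with $\nu(X)<\nu(Y)$, the spectrum of $T_{Y/X}$ equals the support of its Brown measure.*
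- (b) *$T$ is strongly decomposable.*
- (c) *$Q$ is quasinilpotent for every continuous spectral ordering.*
- (d) *$T$ is decomposable.*
- (e) *$|(T-\lambda)^n|^{1/n}$ converges in norm for every $\lambda\in\mathbb C$.*
- (f) *$\sigma(T)=\operatorname{supp}\nu$.*

*Then* (a) ⇒ (b) ⇔ (c) ⇒ (d) ⇒ (e) ⇒ (f). *Moreover,* (b) *and* (c) *are equivalent to*
$$\sigma(T_{Y/X})\subseteq\overline{Y\setminus X}\quad\text{for all closed sets }X\subseteq Y\subseteq\mathbb C. \tag{$*$}$$

**Theorem B.** *If $S$ is a decomposable operator on any Hilbert space, then $|S^n|^{1/n}$ converges in norm. The limit is the positive operator whose spectral subspace for $[0,r]$ is $H_S(\{|z|\le r\})$ for every $r\ge0$.*

### Previous results

The chain (a) ⇒ (b) ⇒ (c) ⇒ (d) ⇒ (e) ⇒ (f) is the main theorem of Dykema, Noles and Zanin [DNZ, Theorem 4.3]. I know of no other proof. The recent paper [K] still relies on theirs for (d) ⇒ (e).

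Norm convergence of $|S^n|^{1/n}$ has also been proved for matrices [N], compact operators [BB], spectral operators [NS1] and Riesz operators [NS2].

### What is new

The proof is simpler in three ways.

1. **One condition replaces several criteria.** Condition $(*)$ takes the place of [DNZ, Propositions 3.1, 3.3 and 3.10], and it gives decomposability directly from the definition. We do not need the Lange–Wang criterion, Frunză's duality theorem, the formula for the Haagerup–Schultz projections of $T^*$, or the lattice and compression theorems of Charlesworth–Dykema–Sukochev–Zanin. All of these are used in [DNZ].
2. **One bisection argument handles $Q$ in both directions.** Lemma 3 replaces the two separate localization arguments of [DNZ]. Triangular forms of compressions of $T$ never have to be identified.
3. **Norm convergence comes from one two-sided inequality.** Inequality (4) replaces the long proof of [DNZ, Lemma 4.2]. It involves no trace, no normal part $N$, and no limiting argument at the origin.

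Two stronger conclusions come with this. The implication (c) ⇒ (b) answers part of [DNZ, Questions 4.5(i)]. Theorem B contains the convergence assertions of [N, BB, NS1, NS2], since the operators treated there are all decomposable. To my knowledge both conclusions are new.

## 2. Background

Apart from classical analysis, we quote four published results, on which [DNZ] also rests. The first two underlie the statement of Theorem A. The third is used only for (e) ⇒ (f).

**(F1) Brown measure** ([B]; [HS1, 2.24]). The Brown measure of $S\in\mathcal M$ is the probability measure $\mu$ satisfying $\tau(\log|S-\lambda|)=\int\log|z-\lambda|\,d\mu(z)$ for all $\lambda$. For a projection $e\in\mathcal M$, let $\nu_e$ be $\tau(e)$ times the Brown measure of $T_e$ in $e\mathcal Me$, with $\nu_0=0$. Then
$$\operatorname{supp}\nu_e\subseteq\sigma(T_e),\qquad \int z\,d\nu_e=\tau(Te),$$
and $\nu_q=\nu_p+\nu_{q-p}$ for $T$-invariant projections $p\le q$ in $\mathcal M$.

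**(F2) Haagerup–Schultz projections** [HS2, Theorem 1.1]. For each Borel set $X$ there is a largest $T$-invariant projection $P(X)\in\mathcal M$ such that $\nu_{P(X)}$ is concentrated on $X$. Its trace is $\nu(X)$.

**(F3) The strong limit** [HS2, Theorem 8.1]. If $S\in\mathcal M$ has Brown measure $\mu$, then $|S^n|^{1/n}$ converges strongly to an operator $A\ge0$ with $\tau(1_{[0,r]}(A))=\mu(\{|z|\le r\})$ for all $r>0$.

The results of [HS2] are stated for II$_1$ factors. They extend to $(\mathcal M,\tau)$ by a trace-preserving embedding, as noted in the introduction there.

For an operator $S$ and a vector $x$, the local spectrum $\sigma_S(x)$ is the complement of the union of the open sets on which $(S-z)g(z)=x$ has an analytic solution. Put $H_S(F)=\{x:\sigma_S(x)\subseteq F\}$. Clearly $F\mapsto H_S(F)$ preserves intersections.

**(F4) Local spectral subspaces** [LN, §1.2, especially 1.2.23]. Let $S$ be decomposable and $F$ closed. Then $H_S(F)$ is the largest closed invariant subspace on which $S$ has spectrum in $F$, and it is hyperinvariant. The compression of $S$ to $H_S(F)^\perp$ has spectrum in $\overline{\sigma(S)\setminus F}$.

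By (F1) and (F2), the measure $\nu_{P(X)}\le\nu$ is concentrated on $X$ and has mass $\nu(X)$. So it equals $\nu|_X$. Maximality and additivity now give
$$P(X)\le P(Y)\ \text{ if }\nu(X\setminus Y)=0,\qquad \nu_{P(Y)-P(X)}=\nu|_{Y\setminus X}\ \text{ if }X\subseteq Y. \tag{1}$$

The next two lemmas are known ([DNZ, Lemma 2.2.3] and [HS2, Proposition 9.2]). We include their proofs.

**Lemma 1.** *Let $S\in\mathcal M$, and let $p\le q\le r$ be $S$-invariant projections in $\mathcal M$. Then $S_{r-p}$ is invertible if and only if $S_{q-p}$ and $S_{r-q}$ are. In that case their inverses are compressions of $(S_{r-p})^{-1}$. In particular,*
$$\sigma(S_{r-p})=\sigma(S_{q-p})\cup\sigma(S_{r-q}).$$

*Proof.* Write $S_{r-p}=\begin{pmatrix}a&b\\0&d\end{pmatrix}$. Any triangular operator matrix with invertible diagonal entries is invertible. Conversely, if the inverse exists and has diagonal entries $x,y$, then $xa=1$ and $dy=1$. In a finite von Neumann algebra, one-sided inverses are two-sided. ∎

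**Lemma 2.** *If $T$ is decomposable and $F$ is closed, then $P(F)H=H_T(F)$.*

*Proof.* Let $F_n$ be the closed $1/n$-neighbourhood of $F$. Let $q$ and $q_n$ be the projections onto $H_T(F)$ and $H_T(F_n)$. They lie in $\mathcal M$ by hyperinvariance, and $q_n\downarrow q$. Since $\sigma(T_q)\subseteq F$, we have $q\le P(F)$. Since $\sigma(T_{1-q_n})$ misses $F$,
$$\tau(P(F))=\nu(F)=\nu_{q_n}(F)\le\tau(q_n)\to\tau(q).$$
Hence $q=P(F)$. ∎

## 3. Decomposability: (a) ⇒ $(*)$ ⇔ (b)

**(a) ⇒ $(*)$.** If $\nu(Y\setminus X)=0$, then $\sigma(T_{Y/X})$ is empty. Otherwise (a) and (1) give
$$\sigma(T_{Y/X})=\operatorname{supp}(\nu|_{Y\setminus X})\subseteq\overline{Y\setminus X}.\qquad ∎$$

(It makes no difference in (a) whether $T_{Y/X}$ is viewed in the corner algebra or, extended by zero, in $\mathcal M$. The extension can only add $0$ to both sets. An isolated spectral point always lies in the support of the Brown measure, by (F1) applied to its Riesz subspace.)

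**(b) ⇒ $(*)$.** Let $X\subseteq Y$ be closed. The operator $S=T|_{H_T(Y)}$ is decomposable, and $\sigma(S)\subseteq Y$. Maximality in (F4) gives $H_S(X)=H_T(X)$. By Lemma 2, $T_{Y/X}$ is therefore the compression of $S$ to the orthogonal complement of $H_S(X)$. Now (F4) gives $(*)$. ∎

**$(*)$ ⇒ (b).** We use a standard device of local spectral theory: split a quotient by the Riesz decomposition, then lift the pieces.

Let $Y$ be closed and let $\mathbb C=U_1\cup U_2$ be an open cover. Choose open sets $W_1\supseteq\mathbb C\setminus U_2$ and $W_2\supseteq\mathbb C\setminus U_1$ with disjoint closures. Put $X=Y\setminus(W_1\cup W_2)$. Then $X\cup\overline{W_i}\subseteq U_i$. Applying $(*)$ to $\emptyset\subseteq X$ and to $X\subseteq Y$ gives
$$\sigma(T_{P(X)})\subseteq X,\qquad \sigma(T_{Y/X})\subseteq\overline{W_1}\cup\overline{W_2}.$$

The Riesz decomposition writes $(P(Y)-P(X))H=L_1+L_2$, where $L_i$ is a closed invariant subspace of $T_{Y/X}$ on which its spectrum lies in $\overline{W_i}$. The subspaces $H_i=P(X)H\oplus L_i$ are closed and $T$-invariant, and their sum is $P(Y)H$. By triangularity,
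$$\sigma(T|_{H_i})\subseteq X\cup\overline{W_i}\subseteq U_i.$$

So $T_{P(Y)}$ is decomposable for every closed $Y$. Taking $Y=\mathbb C$ shows that $T$ is decomposable, and then Lemma 2 gives (b). ∎

## 4. Quasinilpotence: $(*)$ ⇔ (c)

Fix a continuous spectral ordering $\psi$. Put $X_0=\emptyset$ and $X_t=\psi([0,t])$ for $t>0$. The projections $p_t=P(X_t)$ increase from $0$ to $1$ and are invariant under $T$, $N$ and $Q$. They generate $\mathcal D$, since comparing traces gives $P(\{\psi(0)\})=\inf_{t>0}p_t$.

An *interval* will mean $I=[s,t]$ with $0\le s<t\le1$. Write $e_I=p_t-p_s$ and $S_I=S_{e_I}$. We have
$$\overline{X_t\setminus X_s}\subseteq\psi(I), \tag{2}$$
so $\nu_{e_I}$ is concentrated on $\psi(I)$ by (1).

We need one estimate for $N$, obtained as in [DSZ]:
$$\|(N-\psi(u))_I\|\le\operatorname{diam}\psi(I)\qquad(u\in I). \tag{3}$$
To prove it, take a finite subdivision of $[0,1]$ into intervals $J$, with the endpoints of $I$ among the division points. The conditional expectation of $T$ onto the span of the nonzero $e_J$ is $\sum c_Je_J$, where $c_J=\tau(Te_J)/\tau(e_J)$. By (F1), $c_J$ is the barycentre of $\nu_{e_J}$. Hence $|c_J-\psi(u)|\le\operatorname{diam}\psi(I)$ for $J\subseteq I$. These conditional expectations converge strongly to $N$ under refinement, which gives (3).

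The idea of localizing at a point of $[0,1]$ comes from [DNZ]. The next proof uses it symmetrically in $T$ and $Q$.

**Lemma 3.** *$Q$ is quasinilpotent if and only if $\sigma(T_I)\subseteq\psi(I)$ for every interval $I$.*

*Proof.* Let $(A,B,\varphi)$ be either $(Q,T,\psi)$ or $(T,Q,-\psi)$, and let $\lambda\in\sigma(A_I)$. By Lemma 1, repeated bisection gives intervals $I=I_0\supset I_1\supset\cdots$, shrinking to a point $u$, with $\lambda\in\sigma(A_{I_n})$ for all $n$. We claim that
$$\lambda+\varphi(u)\in\sigma(B_{I_n})\quad\text{for all }n.$$

Put $C=B-\lambda-\varphi(u)$. Then $C-(A-\lambda)=\pm(N-\psi(u))$, so $\|C_{I_m}-(A-\lambda)_{I_m}\|\to0$ by (3). Suppose some $C_{I_n}$ is invertible. By Lemma 1, the operators $C_{I_m}$ with $m\ge n$ have uniformly bounded inverses. The Neumann series then shows that $(A-\lambda)_{I_m}$ is invertible for large $m$. This contradiction proves the claim.

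Suppose the stated inclusions hold, and let $\lambda\in\sigma(Q)$. The claim for $(Q,T,\psi)$ and $I=[0,1]$ gives $\lambda+\psi(u)\in\bigcap_n\psi(I_n)=\{\psi(u)\}$. So $\lambda=0$.

Conversely, suppose $Q$ is quasinilpotent, and let $\lambda\in\sigma(T_I)$. The claim for $(T,Q,-\psi)$ and Lemma 1 give $\lambda-\psi(u)\in\sigma(Q_I)\subseteq\{0\}$. So $\lambda\in\psi(I)$. ∎

**$(*)$ ⇒ (c).** The sets $X_t$ are closed, so $(*)$ and (2) give $\sigma(T_I)\subseteq\psi(I)$. Apply Lemma 3. ∎

For the converse we need a path that begins by tracing a prescribed compact set.

**Lemma 4.** *If $K\subseteq\mathbb C$ is compact and $z\in K$, there is a path ending at $z$ whose image is the union of $K$ and a $\nu$-null set.*

*Proof.* By the Alexandroff–Hausdorff theorem, there is a continuous map $g$ of the Cantor set onto $K$.

Any two distinct points $a,b$ are joined by uncountably many minor circular arcs. These have diameter $|a-b|$ and are pairwise disjoint apart from their endpoints. Since $\nu$ is finite, one of them is null apart from its endpoints.

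Extend $g$ over each of the countably many gaps $(s,t)$ of the Cantor set by such an arc from $g(s)$ to $g(t)$, or by a constant if $g(s)=g(t)$. By uniform continuity of $g$, the diameters of these arcs tend to zero, so the extension is continuous. Finally, retrace the path until it reaches $z$. ∎

**(c) ⇒ $(*)$.** Let $X\subseteq Y$ be closed and let $\lambda\notin\overline{Y\setminus X}$. By (1), we may intersect both sets with $\operatorname{supp}\nu$ and so assume that they are compact. Choose a compact annulus $R$ centred at $\lambda$ with $Y\setminus X\subseteq R$ and $\lambda\notin R$. Choose $z\in R$ with $\nu(\{z\})=0$.

Define a continuous spectral ordering $\psi$ by concatenating three paths:

- on $[0,\frac13]$, the path of Lemma 4 for $X\cup\{z\}$, ending at $z$;
- on $[\frac13,\frac23]$, a Peano curve with image $R$;
- on $[\frac23,1]$, a Peano curve filling a disc that contains $R\cup\operatorname{supp}\nu$.

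By (1), $p_{1/3}=P(X)\le P(Y)\le p_{2/3}$. Lemmas 1 and 3 give
$$\sigma(T_{Y/X})\subseteq\sigma(T_{[1/3,\,2/3]})\subseteq R.$$
Hence $\lambda\notin\sigma(T_{Y/X})$. ∎

We have proved (a) ⇒ (b) ⇔ $(*)$ ⇔ (c). Since (b) includes (d) by definition, (c) ⇒ (d) follows.

## 5. Norm convergence: (d) ⇒ (e) ⇒ (f)

As in [DNZ], we cut the plane into thin annuli and use the operator monotonicity of roots.

**Proof of Theorem B.** For $r\ge0$, let $E_r$ be the projection onto $H_S(\{|z|\le r\})$. This family is increasing and right-continuous, and $E_r=1$ for $r\ge\|S\|$. So $E_r=1_{[0,r]}(A)$ for a bounded operator $A\ge0$.

Fix $\varepsilon>0$ and an integer $m\ge1$ with $m\varepsilon\ge\|S\|$. Put $q_0=0$ and, for $1\le k\le m$,
$$q_k=E_{k\varepsilon},\qquad e_k=q_k-q_{k-1},\qquad a_k=\max(k-2,0)\,\varepsilon,\qquad b_k=(k+1)\varepsilon.$$

By (F4), $S_{q_k}$ has spectral radius less than $b_k$. Also by (F4), if $a_k>0$ then $S_{1-q_{k-1}}$ has an inverse of spectral radius less than $1/a_k$. By the spectral radius formula, for all large $n$ the following hold for all $k$ and all vectors $x$:
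$$\|S^ne_kx\|\le b_k^n\|e_kx\|,$$
$$\|S^nx\|\ge\|(1-q_{k-1})S^nx\|=\|(S_{1-q_{k-1}})^n(1-q_{k-1})x\|\ge a_k^n\|e_kx\|.$$

Average the squares of the lower bounds over $k$, and apply Cauchy–Schwarz to $S^nx=\sum_kS^ne_kx$. This gives
$$\frac1m\sum_{k=1}^m a_k^{2n}e_k\ \le\ |S^n|^2\ \le\ m\sum_{k=1}^m b_k^{2n}e_k. \tag{4}$$

On the range of $e_k$ we have $(k-1)\varepsilon\le A\le k\varepsilon$. Thus $A-2\varepsilon\le\sum a_ke_k$ and $\sum b_ke_k\le A+2\varepsilon$. Since $t\mapsto t^{1/(2n)}$ is operator monotone, (4) yields
$$m^{-1/(2n)}(A-2\varepsilon)\ \le\ |S^n|^{1/n}\ \le\ m^{1/(2n)}(A+2\varepsilon).$$
Therefore $\limsup_n\big\||S^n|^{1/n}-A\big\|\le2\varepsilon$, and $\varepsilon$ was arbitrary. ∎

**(d) ⇒ (e).** Each $T-\lambda$ is decomposable, so Theorem B applies. ∎

**(e) ⇒ (f).** This step is as in [DNZ]. Let $\lambda\notin\operatorname{supp}\nu$. The Brown measure of $T-\lambda$ vanishes near $0$, so by (F3) the strong limit of $|(T-\lambda)^n|^{1/n}$ is invertible. By (e) it is a norm limit, so $|(T-\lambda)^n|$ is invertible for some $n$. Then $T-\lambda$ is left invertible in $\mathcal M$, and hence invertible by finiteness. Thus $\sigma(T)\subseteq\operatorname{supp}\nu$. The reverse inclusion is part of (F1). ∎

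This completes the proof of Theorem A.

## References

[B] L. G. Brown, *Lidskii's theorem in the type II case*, in Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, Longman, 1986, 1–35.

[BB] B. V. R. Bhat and N. Bala, *Nayak's theorem for compact operators*, arXiv:2408.16994.

[DNZ] K. Dykema, J. Noles and D. Zanin, *Decomposability and norm convergence properties in finite von Neumann algebras*, arXiv:1709.06034. Numbering follows the version of October 14, 2017.

[DSZ] K. Dykema, F. Sukochev and D. Zanin, *A decomposition theorem in II$_1$-factors*, J. Reine Angew. Math. 708 (2015), 97–114.

[HS1] U. Haagerup and H. Schultz, *Brown measures of unbounded operators affiliated with a finite von Neumann algebra*, Math. Scand. 100 (2007), 209–263.

[HS2] U. Haagerup and H. Schultz, *Invariant subspaces for operators in a general II$_1$-factor*, Publ. Math. Inst. Hautes Études Sci. 109 (2009), 19–111.

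[K] A. K. Karri, *Decomposability of operators in type I$_k$ von Neumann algebras*, arXiv:2608.18447.

[LN] K. B. Laursen and M. M. Neumann, *An Introduction to Local Spectral Theory*, London Math. Soc. Monographs (N.S.) 20, Oxford University Press, 2000.

[N] S. Nayak, *A stronger form of Yamamoto's theorem on singular values*, arXiv:2303.01252.

[NS1] S. Nayak and R. Shekhawat, *On the convergence of the normalized power sequence of spectral operators on Hilbert space*, arXiv:2410.16318.

[NS2] S. Nayak and R. Shekhawat, *On the convergence of the normalized power sequence of Riesz operators*, arXiv:2606.13743.
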